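\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[hypertexnames=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{alg}{Algorithm}

\newcommand{\tO}{\widetilde O}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{Three-dimensional grid-drawings of linear volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $n$-vertex graph of bounded maximum degree has a crossing-free straight-line drawing in a cubical grid of volume $O(n)$, which solves a problem of Pach, Thiele, and T\'oth. More generally, volume $O(Dk)$ suffices for a $D$-degenerate graph with $k\geq n$ edges, provided that $D$ is at most a small power of $k$ and all degrees are at most $k^{1/2-\eta}$. For these graphs this removes the logarithm from a theorem of Balogh and White. We also show that the resulting bound is optimal: some graphs of maximum degree $D$ need volume $\Omega(D^2n)$.
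\end{abstract}

\maketitle

\section{Introduction}

In a (three-dimensional) \emph{grid-drawing} of a graph, the vertices are placed at different points of $\mathbb Z^3$ and each edge is drawn as the open segment between its ends, subject to two rules:
\begin{enumerate}[(i)]
\item no vertex lies on one of the segments;
\item the segments are pairwise disjoint.
\end{enumerate}
The \emph{volume} of the drawing is the number of integer points in the smallest axis-parallel box containing it. We write $[m]=\{0,1,\ldots,m-1\}$, and call a graph \emph{$D$-degenerate} if its vertices can be ordered so that each has at most $D$ earlier neighbors.

Cohen, Eades, Lin, and Ruskey~\cite{CELR} showed that the least volume of a drawing of $K_n$ is $\Theta(n^3)$. Bose, Czyzowicz, Morin, and Wood~\cite{BCMW} showed that every graph with $k$ edges needs volume $\Omega(k)$. Pach, Thiele, and T\'oth~\cite{PTT} asked in 1997 whether volume $O(n)$ is enough for all $n$-vertex graphs of maximum degree $3$. Linear volume is known for graphs of bounded tree-width~\cite{DMW} and for planar graphs~\cite{DJMMUW}. For graphs of bounded degree or degeneracy, Dujmovi\'c and Wood~\cite{DW04,DW06} obtained $O(n^{3/2})$. The best previous bound that we know of is due to Balogh and White~\cite{BW}: a $D$-degenerate graph with $n$ vertices and $k\geq n$ edges can be drawn in $[m]^3$ with $m^3=O(Dk\log n)$. They asked whether the logarithm is needed, and whether the dependence on $D$ can be improved. Our main result removes the logarithm.

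\begin{theorem}\label{mainThm}
For every $\eta>0$ there are $\delta,C>0$ with the following property. Let $G$ be a $D$-degenerate graph with $n$ vertices and at most $k$ edges, where $k\geq n$. If $1\leq D\leq k^{\delta}$ and $G$ has maximum degree at most $k^{1/2-\eta}$, then $G$ has a grid-drawing in $[m]^3$ whenever $m^3\geq CDk$.
\end{theorem}

The factor $D$ is necessary, even if boxes of every shape are allowed.

\begin{theorem}\label{lowerThm}
There is a constant $c>0$ such that, for all integers $1\leq D\leq n^{1/3}$, some $n$-vertex graph of maximum degree at most $D$ has no grid-drawing of volume less than $cD^2n$.
\end{theorem}

The theorem in~\cite{BW} has no restriction on $D$ or on the maximum degree, and we do not improve it for graphs outside the range of Theorem~\ref{mainThm}. That range does contain the problem of Pach, Thiele, and T\'oth. It also determines the order of $\log\mathrm{ncs}_3(N)$, where $\mathrm{ncs}_3(N)$ is the largest number of crossing-free geometric graphs on a three-dimensional grid of volume at most $N$. Dujmovi\'c, Morin, and Sheffer~\cite{DMS} left this number between $2^{\Omega(N)}$ and $2^{O(N\log N)}$.

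\begin{cor}\label{mainCor}
\leavevmode
\begin{enumerate}[(a)]
\item Every $n$-vertex graph of bounded maximum degree has a grid-drawing in a cube of volume $O(n)$.
\item There is an absolute constant $\delta>0$ such that, for $1\leq D\leq n^\delta$, the volume needed in the worst case by an $n$-vertex graph of maximum degree at most $D$ is $\Theta(D^2n)$.
\item $\mathrm{ncs}_3(N)=2^{\Theta(N\log N)}$.
\end{enumerate}
\end{cor}

Parts (a) and (b) follow from the two theorems with $\eta=1/6$ and $k=Dn$. Part (c) follows from (a), as there are $2^{\Omega(n\log n)}$ non-isomorphic cubic graphs on $n$ vertices for large even $n$.

\medskip

As in~\cite{BW}, we place the vertices at random in a degeneracy ordering. Two random segments in a cube of volume $N$ cross with probability $O(\log N/N)$. So when $N=CDk$, a typical position for a new vertex creates $O(\log N/C)$ crossings, too many for a union bound. If the crossings were independent, however, a proportion $N^{-O(1/C)}$ of the positions would create none, and this would be enough to continue. Logarithmic gains of this kind go back to Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS}. We obtain ours by raising the weight of each surviving segment to compensate for the risk it has run. This idea comes from Johansson's work on coloring triangle-free graphs~\cite{J}, and our one-vertex-at-a-time version is close to a process of Martinsson~\cite{M}. The crossing relation is far from triangle-free, since many segments can pass through one point or lie in one plane. We show that these are essentially the only sources of dependence, and we control them by following points and planes along with the segments.

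Section~\ref{countSec} contains the geometric estimates. Theorem~\ref{mainThm} is proved in Section~\ref{drawSec} and Theorem~\ref{lowerThm} in Section~\ref{lowerSec}. Section~\ref{openSec} lists some remaining questions.

\section{Counting segments on affine subspaces}\label{countSec}

The following notation is used in this section and the next. We may assume $\eta\leq1/6$. Choose a large absolute constant $K$, then $\delta$ small in terms of $\eta$, and finally $C$ large. Put
\[
\Omega=[m]^3,\quad N=m^3,\quad L=KD,\quad B=N^\delta,\quad \theta=N^{-\eta/2},\quad \Delta=\theta^2\sqrt N .
\]
Since $N\geq CDk$, the number $N$ is as large as we wish, $D\leq B$, and all degrees in $G$ are at most $\Delta$. Also $\theta\geq m^{-1/4}$. We write $\tO(X)$ for a quantity of absolute value at most $B^{O(1)}X$, where the exponent is an absolute constant, \emph{independent of $\delta$}. Thus $L$, $1/\delta$ and $\log N$ are $\tO(1)$, and by the choice of $\delta$ each quantity $\tO(\theta)$ below is at most $N^{-\eta/4}$.

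A \emph{segment} is an open segment $xy$ with distinct ends $x,y\in\Omega$. Let $g(xy)$ be the greatest common divisor of the coordinates of $x-y$. For a segment $s$, let $\nu(s)$ be the number of pairs $(x',y')\in\Omega^2$ such that $x'$, $y'$ and $s$ are coplanar. A plane with primitive integer normal $a$ has \emph{height} $\|a\|_\infty$. We write $|\Pi|$ for the number of points of $\Omega$ on a plane $\Pi$. The first lemma is essentially in~\cite[Section 2]{BW}; we include a short proof.

\begin{lemma}\label{planeLem}
\leavevmode
\begin{enumerate}[(a)]
\item Let $\Pi$ have height $t$. If $t\leq m$, or if $\Pi\cap\Omega$ is not collinear, then $|\Pi|\leq6m^2/t$.
\item For every $y\in\Omega$ we have $\sum_{x\neq y}\nu(xy)=O(N^2\log N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A line has at most $m$ points of $\Omega$, so suppose that $\Pi\cap\Omega$ is not collinear. Delete a coordinate in which the normal has absolute value $t$. This maps $\Pi\cap\Omega$ injectively into a coset of a sublattice of $\mathbb Z^2$ of index $t$. A triangulation of the image has at least $|\Pi|-2\geq|\Pi|/3$ triangles, each of area at least $t/2$, and their total area is at most $m^2$.

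(b) At most $Nm^2$ of the triples $(x,x',y')$ being counted lie on a line with $y$. Each other triple spans with $y$ a plane of height $t\leq2m^2$, and $O(t^2)$ planes of height $t$ contain $y$. By (a), these triples number $\sum_{t\leq2m^2}O(t^2(m^2/t)^3)=O(m^6\log m)$.
\end{proof}

A segment $s$ is \emph{admissible} if $g(s)\leq L$, $\nu(s)\leq LN\log N$, and no plane of height less than $\sqrt{m/L}$ contains $s$. A plane is \emph{rich} if its height is at most $\sqrt{m/\theta}$. We record three facts.
\begin{enumerate}[(F1)]
\item A plane containing an admissible segment has at most $6\sqrt{LN}$ points of $\Omega$. This follows from Lemma~\ref{planeLem}(a).
\item An admissible segment lies in $O(L/\theta)$ rich planes. Indeed, the integer vectors orthogonal to it lie in a two-dimensional space and are at least $\sqrt{m/L}$ apart.
\item Given a plane $\Pi$ and a point $P$, possibly at infinity, there are $\tO(\sqrt N)$ admissible segments in $\Pi$ whose line passes through $P$. Indeed, (F1) bounds the choices for an end other than $P$. This end determines the line, and leaves at most $2L$ choices for the other end.
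\end{enumerate}

An \emph{object} is a point of $\Omega$ or an admissible segment. Two objects \emph{conflict} if they intersect, or if they are segments in a common rich plane. We will draw $G$ using pairwise non-conflicting objects. A \emph{site} is an object, a point where two non-collinear segments cross, or a rich plane containing an admissible segment. There are $N^{O(1)}$ sites. For a site $o$ define
\[
T(o)=\begin{cases}
\text{the set of objects containing }o&\text{if $o$ is a point,}\\
\text{the set of objects conflicting with }o&\text{if $o$ is a segment,}\\
\text{the set of admissible segments contained in }o&\text{if $o$ is a plane.}
\end{cases}
\]
Two objects $o,o'$ conflict exactly when $o'\in T(o)$. If $o$ is a point or a plane, put $\nu(o)=36LN$. Then $N\leq\nu(o)=\tO(N)$ for every site.

\begin{lemma}\label{sizeLem}
There is $F=\tO(\sqrt N/\theta)$ such that the following hold for every site $o$.
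\begin{enumerate}[(a)]
\item $T(o)$ contains at most $\min\{L,\nu(o)/N\}$ points, and $xy\in T(o)$ for at most $\nu(o)$ ordered pairs $(x,y)$.
\item For each $y\in\Omega$, at most $F$ points $x$ satisfy $xy\in T(o)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $o$ is a point, then each $y$ is an end of at most $L$ admissible segments through $o$, which gives both parts. If $o$ is a plane, use (F1). Let $o$ be a segment. It contains $g(o)-1$ points of $\Omega$, each of which contributes $N$ pairs to $\nu(o)$, and every segment in $T(o)$ is coplanar with $o$. This gives (a). In (b), if $y$ is off the line of $o$, then $x$ is in the plane spanned by $y$ and $o$. Otherwise $x$ is on that line or in a rich plane containing it. Now apply (F1) and (F2).
\end{proof}

The hypothesis on the maximum degree will be used only through the estimates
\begin{equation}\label{small}
F/N\leq\Delta F/N=\tO(\theta),\qquad \Delta^2\nu(o)/N^2=\tO(\theta).
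\end{equation}

For $x\in\Omega$ and $Y\subseteq\Omega$, the \emph{star} $S(x,Y)$ consists of the point $x$ and the segments $xy$ with $y\in Y$. It is \emph{clean} if $x\notin Y$ and its members are pairwise non-conflicting objects. It is \emph{good} if it is clean and $\sum_{y\in Y}\nu(xy)\leq LN\log N$. Both properties are preserved when $Y$ is replaced by a subset.

\begin{lemma}\label{starLem}
If $|Y|\leq D$, then $S(x,Y)$ is good for at least $3N/4$ points $x\in\Omega$.
\end{lemma}

\begin{proof}
Fix $y\in Y$. At most $\sum_{j>L}(3m/j)^3=O(N/L^2)$ points $x$ have $g(xy)>L$. The planes through $y$ of height less than $\sqrt{m/L}$ cover $\sum_{t<\sqrt{m/L}}O(t^2\cdot m^2/t)=O(N/L)$ points. Over all $y\in Y$, this excludes $O(N/K)$ points. By Lemma~\ref{planeLem}(b) and Markov's inequality, $O(N/K)$ points $x$ have $\sum_{y\in Y}\nu(xy)>LN\log N$.

Finally, if $xy$ conflicts with $xy'$ for distinct $y,y'\in Y$, then $x$ is on the line $yy'$ or in a rich plane containing that line. The line lies in $O(t^2)$ planes of height at most $t$. Summing Lemma~\ref{planeLem}(a) over dyadic ranges of heights, we exclude $O(D^2m^2\sqrt{m/\theta})=o(N)$ more points. The lemma follows since $K$ is large.
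\end{proof}

The main estimate of this section describes the objects that belong to two of the sets $T(o)$.

\begin{prop}\label{codegProp}
Let $o$ be a site and $o'$ an object, and suppose that they are not two collinear conflicting segments. There are a set $E(o,o')$ of $\tO(\theta N)$ segments and a set $\mathcal C$ of at most two sites such that
\[
T(o)\cap T(o')\subseteq E(o,o')\cup\bigcup_{\omega\in\mathcal C}T(\omega).
\]
Each $\omega\in\mathcal C$ is a point or a plane with $T(\omega)\subseteq T(o)$. If $o'\notin T(o)$, then $\mathcal C=\emptyset$.
\end{prop}

\begin{proof}
Suppose first that $o'\in T(o)$. If $o$ is a point or a plane, we are done by taking $\mathcal C=\{o\}$ and $E(o,o')=\emptyset$. If $o$ is a segment and $o'$ is a point, take $\mathcal C=\{o'\}$ in the same way. If both are segments, let $\mathcal C$ consist of their crossing point, if they have one, and the plane they span, if it is rich. If $o'\notin T(o)$, let $\mathcal C=\emptyset$.

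In the last two situations let $E(o,o')$ consist of the members of $T(o)\cap T(o')$ that are in no $T(\omega)$ with $\omega\in\mathcal C$. A point in $T(o)\cap T(o')$ would be the crossing point of $o$ and $o'$, so every $f\in E(o,o')$ is a segment. We count these segments.

\medskip
\emph{Case (i): $f$ lies in a rich plane $\Pi$ which equals $o$, or contains one of $o,o'$ that is a segment.} By (F2) there are $\tO(1/\theta)$ choices for $\Pi$. If $o,o'$ were both segments in $\Pi$, then $\Pi$ would belong to $\mathcal C$. So the other one of $o,o'$ is either a point on $f$, or a segment coplanar with $f$ whose line meets $\Pi$ in just one point, possibly at infinity. Either way, the line of $f$ passes through a point determined by $\Pi$. By (F3) there are $\tO(\sqrt N/\theta)=\tO(\theta N)$ such segments.

\medskip
Outside Case (i), each of $o,o'$ is a point or a segment, and $f$ meets them at two different points. Thus $f$ lies in the affine hull of $o\cup o'$.

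\medskip
\emph{Case (ii): the hull is a line or a plane.} A line contains at most $m^2$ segments. If the hull is a plane $\Pi$ and one of $o,o'$ is a point, use (F3). If both are segments, then $\Pi$ is not rich, and Lemma~\ref{planeLem}(a) gives at most $|\Pi|^2\leq36\theta N$ choices.

\medskip
\emph{Case (iii): $o$ and $o'$ are skew segments.} Let $\Pi$ and $\Pi'$ be the planes that $f$ spans with $o$ and with $o'$. Given $\Pi$, the segment $f$ passes through the unique point of $o'\cap\Pi$, and its ends belong to the set $\Pi^\circ$ of points of $\Pi\cap\Omega$ off the line of $o$. This leaves at most $L|\Pi^\circ|$ choices. A point of $\Pi^\circ$ determines $\Pi$, so $\sum_\Pi|\Pi^\circ||\Pi|\leq\nu(o)$. Hence at most $L\nu(o)/\sqrt m=\tO(\theta N)$ segments $f$ have $|\Pi|\geq\sqrt m$. The same argument applies to $\Pi'$.

Now suppose that $|\Pi|,|\Pi'|<\sqrt m$. The segments $o$ and $f$ are the diagonals of a convex lattice quadrilateral with fewer than $\sqrt m$ lattice points. Their crossing point divides $o$ in the ratio of the areas of the two triangles cut off by $f$. By Pick's theorem, this is a ratio of positive integers less than $2\sqrt m$. So there are at most $4m$ possibilities for $f\cap o$, and likewise for $f\cap o'$. These two points determine the line of $f$, and leave at most $L^2$ choices for $f$. The total is $16L^2m^2=\tO(\theta N)$.
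\end{proof}

To deal with the excluded pairs, let $E(o)$ be the set of segments in $T(o)$ collinear with $o$ when $o$ is a segment, and let $E(o)=\emptyset$ otherwise. Note that $|E(o)|\leq m^2\leq\theta N$. We call the sets $E(o,o')$ and $E(o)$ \emph{exceptional}.

\section{Weighted random grid-drawings}\label{drawSec}

Label the vertices of $G$ by $1,\ldots,n$ so that each has at most $D$ earlier neighbors. Step $v$ of our algorithm chooses the position $x_v$ of vertex $v$ and draws the star $S(x_v,Y_v)$, where $Y_v$ is the set of positions of the earlier neighbors of $v$. \emph{Time $i$} is the moment after step $i$.

Step $v$ \emph{hits} a site $o$ if $S(x_v,Y_v)$ contains a member of $T(o)$. A site is \emph{free} until it is first hit. Let $h_v(o)$ be the probability that step $v$ hits $o$, and $h_v(o,o')$ the probability that it hits both $o$ and $o'$, each conditional on the earlier steps. Define
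\[
H_i(o)=\sum_{v\leq i}h_v(o),\qquad
w_i(o)=\begin{cases}e^{H_i(o)}&\text{if $o$ is free at time $i$,}\\0&\text{otherwise.}\end{cases}
\]
For a set $S$ of objects put $w_i(S)=\prod_{f\in S}w_i(f)$. For disjoint $Y,Z\subseteq\Omega$ with $|Y|\leq D$ and $|Z|\leq2$, put
\[
W_i(Y,Z)=\frac1N\sum_x w_i(S(x,Y\cup Z)),
\]
where the sum is over those $x$ for which $S(x,Y)$ is good and $S(x,Y\cup Z)$ is clean.

We also need some unweighted counts. A \emph{piece} is a vertex or an edge of $G$, viewed as a set of one or two vertices. A map $\phi$ from vertices to $\Omega$ sends a piece $U$ to a point or segment $\phi(U)$; an edge whose ends coincide is not sent to any object. Let $\PP_i^U$ be the law of the random map with $\phi(u)=x_u$ for all $u\leq\min\{i,\max U-1\}$, and with all other values independent and uniform in $\Omega$. For a set $T$ of objects and sites $o,o'$, possibly equal, put
\[
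\Sigma_i(T)=\sum_U\PP_i^U[\phi(U)\in T],\qquad
\Sigma_i(o,o')=\sum_{(U,U')}\PP_i^U[\phi(U)\in T(o),\ \phi(U')\in T(o')].
\]
The first sum is over all pieces. The second is over pairs of distinct pieces such that $\max U'$ is a vertex of $U$ that is random under $\PP_i^U$.

We maintain three conditions at each time $i$. The absolute constant $a$ is supplied by Lemma~\ref{I3Lem}.
\begin{enumerate}
\item[(C1)] Every free site $o$ satisfies $H_i(o)\leq b(o)$, where $b(o)=\delta\nu(o)/(LN)$.
\item[(C2)] $|W_i(Y,Z)-W_0(Y,Z)|\leq1/(4D)$ for all $Y,Z$.
\item[(C3)] $\Sigma_i(T(o))\leq B^a$, $\Sigma_i(o,o')\leq B^a\theta$ and $\Sigma_i(E)\leq B^a\theta$ for all sites $o,o'$ and all exceptional sets $E$.
\end{enumerate}

\begin{alg}\rm\label{alg}
\leavevmode
\begin{enumerate}[1:]
\item \textbf{Input:} a graph $G$ and an integer $m$ as in Theorem~\ref{mainThm}.
\item For $v=1,\ldots,n$:
\begin{itemize}
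\item If one of (C1)--(C3) is false at time $v-1$, stop and \emph{fail}.
\item Otherwise \emph{execute} step $v$: among the points $x$ for which $S(x,Y_v)$ is good, choose $x_v=x$ with probability
\[ p_v(x)=\frac{w_{v-1}(S(x,Y_v))}{N\,W_{v-1}(Y_v,\emptyset)}. \]
\end{itemize}
\item \textbf{Output:} $x_1,\ldots,x_n$.
\end{enumerate}
\end{alg}

Suppose that step $j$ is executed. By Lemma~\ref{starLem} and (C2), and since $W_0(Y,Z)\leq W_0(Y,\emptyset)$,
\begin{equation}\label{ratio}
W_{j-1}(Y,\emptyset)\geq\frac12,\qquad W_{j-1}(Y,Z)\leq\Big(1+\frac1D\Big)W_{j-1}(Y,\emptyset).
\end{equation}
In particular $p_j$ is well defined. Points and planes have $b(o)=36\delta\leq1$. So by (C1), at time $j-1$ every object has weight at most $B$ and every good star has weight at most $eB$. Hence
\begin{equation}\label{density}
p_j(x)\leq\frac2Nw_{j-1}(S(x,Y_j))\leq\frac{6B}N,\qquad h_j(o)\leq\frac{6B}{N}(L+DF)=\tO(\theta),
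\end{equation}
where the bound on $h_j(o)$ holds for every site by Lemma~\ref{sizeLem}.

\begin{lemma}\label{jointLem}
Suppose that step $i$ is executed, and let $o$ be a site and $o'$ an object.
\begin{enumerate}[(a)]
\item If $o'\notin T(o)$, then $\sum_{j\leq i}h_j(o,o')=\tO(\theta)$.
\item If $o'\in T(o)\setminus E(o)$ and $o$ is free at time $i-1$, then $\sum_{j\leq i}h_j(o,o')\leq5$.
\end{enumerate}
\end{lemma}

\begin{proof}
A step that hits both sites draws either two different objects, one in $T(o)$ and one in $T(o')$, or an object in $T(o)\cap T(o')$. By \eqref{density} and Proposition~\ref{codegProp},
\[
\sum_{j\leq i}h_j(o,o')\leq6B\big(\Sigma_{i-1}(o,o')+\Sigma_{i-1}(E(o,o'))\big)+\sum_{\omega\in\mathcal C}H_i(\omega).
\]
The first term is $\tO(\theta)$ by (C3). In (a) the set $\mathcal C$ is empty. In (b) each $\omega\in\mathcal C$ is free at time $i-1$, because $T(\omega)\subseteq T(o)$. So $H_i(\omega)\leq b(\omega)+1\leq2$.
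\end{proof}

We use the following simple relative of Freedman's inequality~\cite{Fr}.

\begin{lemma}\label{concLem}
Let $X_0,\ldots,X_n$ be a supermartingale whose increments $\xi_j$ always satisfy $|\xi_j|\leq\alpha$ and $\sum_j|\xi_j|\leq V$. Then $\PP[\max_iX_i\geq X_0+t]\leq\exp(-t^2/(4\alpha V))$ for $t>0$.
\end{lemma}

\begin{proof}
We may assume $t\leq V$. With $\lambda=t/(2\alpha V)$ we have $|\lambda\xi_j|\leq1/2$. The product $\prod_{j\leq i}(1+\lambda\xi_j)$ is a nonnegative supermartingale starting at $1$, and it is at least $\exp(\lambda(X_i-X_0)-\lambda^2\alpha V)$. Apply the maximal inequality to it.
\end{proof}

In both applications $\alpha=\tO(\theta)$ and $V,1/t=\tO(1)$, so the bound is at most $\exp(-N^{\eta/4})$. All martingales and supermartingales below are kept constant once the algorithm has failed. We now treat the three conditions, in reverse order.

\begin{lemma}\label{I3Lem}
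If $a$ is a large enough absolute constant, then the probability that the algorithm fails with {\rm(C3)} false is $o(1)$.
\end{lemma}

\begin{proof}
If the algorithm fails, choose the remaining $x_v$ uniformly. By \eqref{density}, whose proof does not involve $a$, any $\ell$ of the positions take prescribed values with probability at most $(6B/N)^\ell$.

Fix $i$, and let $\Sigma$ be one of the sums in (C3). Each summand is a function of at most two of the positions $x_u$. We claim that there is a number $\mu$, which is $\tO(1)$ for $\Sigma_i(T(o))$ and $\tO(\theta)$ for the other sums, with the following properties.
\begin{enumerate}[(i)]
\item If the $x_u$ were independent and uniform, then $\Sigma$ would have mean at most $\mu$.
\item For each $u$, the maximum values of the summands depending on $x_u$ add up to at most $\mu$.
\end{enumerate}

We use Lemma~\ref{sizeLem} and \eqref{small}. In (i), the mean of $\Sigma_i(T(o))$ is at most $(n+k)\nu(o)/N^2$, and that of $\Sigma_i(E)$ is at most $2k|E|/N^2$. The sum $\Sigma_i(o,o')$ involves at most $2Dk$ pairs of adjacent edges, each contributing at most $\nu(o)F/N^3$. It also involves at most $3k$ pairs formed by an edge and one of its ends, each contributing at most $LF/N^2$. This proves (i).

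In $\Sigma_i(T(o))$ and $\Sigma_i(E)$, at most $\Delta$ summands depend on $x_u$, and each is at most $F/N$; recall that every exceptional set lies in some $T(o)$. Consider a summand of $\Sigma_i(o,o')$ depending on $x_u$. If $\max U'=\max U=v$, then one of the two pieces is $\{u,v\}$. There are at most $2\Delta D$ such summands, each at most $F/N$. Otherwise $U'=\{u,u'\}$ and $U=\{u',v\}$, with both $u'$ and $v$ random under $\PP_i^U$. There are at most $\Delta^2$ such summands, each at most $\nu(o)/N^2$. This proves (ii).

We finish with a standard moment estimate, see~\cite{JR}. Expand $\Sigma^r$ for independent uniform positions, and sum over the last factor. Summands sharing no variable with the other factors contribute at most $\mu$ by (i), and the rest contribute at most $2(r-1)\mu$ by (ii). By induction the $r$th moment is at most $(2r\mu)^r$. Each product involves at most $2r$ positions, so for the actual process $\EE\Sigma^r\leq(6B)^{2r}(2r\mu)^r$. With $r=\lceil\log^2N\rceil$, Markov's inequality gives $\Sigma\leq72eB^2r\mu=\tO(\mu)$ with probability at least $1-e^{-r}$. There are only $N^{O(1)}$ sums to consider.
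\end{proof}

\begin{lemma}\label{I2Lem}
The probability that the algorithm fails with {\rm(C2)} false is $o(1)$.
\end{lemma}

\begin{proof}
Fix $Y,Z$. Let $x$ occur in the sum defining $W_i(Y,Z)$, and put $S=S(x,Y\cup Z)$. Let $q_j$ be the conditional probability that step $j$ hits no member of $S$. Put $\sigma_j=\sum_{f\in S}h_j(f)=\tO(\theta)$, and let $\pi_j$ be the sum of $h_j(f,f')$ over pairs of distinct members of $S$. The Bonferroni inequalities give
\[
e^{-\sigma_j-\sigma_j^2}\leq1-\sigma_j\leq q_j\leq1-\sigma_j+\pi_j\leq e^{-\sigma_j+\pi_j}.
\]
Let $\hat w_i(x)=\prod_{j\leq i}q_j^{-1}$ if all members of $S$ are free at time $i$, and $\hat w_i(x)=0$ otherwise. This is a martingale. If step $i$ is executed and $\hat w_i(x)>0$, then $\sum_{j\leq i}\sigma_j=\tO(1)$ by (C1) at time $i-1$, so $\sum_{j\leq i}\sigma_j^2=\tO(\theta)$. As $S$ is clean, Lemma~\ref{jointLem}(a) gives $\sum_{j\leq i}\pi_j=\tO(\theta)$. Therefore $\hat w_i(x)=(1+\tO(\theta))w_i(S)=\tO(1)$. Summing over $x$, we see that the martingale $X_i=N^{-1}\sum_x\hat w_i(x)$ starts at $W_0(Y,Z)$ and is within $\tO(\theta)$ of $W_i(Y,Z)$ after every executed step.

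By Lemma~\ref{sizeLem}, one step hits a member of $S(x,Y\cup Z)$ for at most $(D+1)(L+(D+2)F)=\tO(\theta N)$ values of $x$. Every other $\hat w(x)$ changes by $\tO(\theta)$. So the increments of $X$ are $\tO(\theta)$. Each $\hat w(x)$ is nondecreasing until it drops to zero, so the absolute increments of $X$ add up to $\tO(1)$. Apply Lemma~\ref{concLem} to $X$ and $-X$ with $t=1/(8D)$, and take a union bound over the at most $(N+1)^{D+2}\leq\exp(N^{2\delta})$ pairs $Y,Z$.
\end{proof}

\begin{lemma}\label{I1Lem}
The probability that the algorithm fails with {\rm(C1)} false is $o(1)$.
\end{lemma}

\begin{proof}
Fix a site $o$. We bound $H_i(o)$ by a supermartingale that has one term for each way in which $o$ might be hit.

A \emph{plan} is a pair $\tau=(U,\psi)$, where $U$ is a piece and $\psi\colon U\to\Omega$ satisfies $\psi(U)\in T(o)\setminus E(o)$. Let $v=\max U$. For $i<v$ put $U_i=\{u\in U:u>i\}$, and imagine the vertices $1,\ldots,i$ at their actual positions and the vertices of $U_i$ at the positions given by $\psi$. For each $u\in U_i$, form the star joining $u$ to those of its earlier neighbors that now have positions. Let $S_i(\tau)$ be the union of these one or two stars. The plan is \emph{viable} at time $i$ if the following hold at that time and at all earlier times:
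\begin{itemize}
\item $x_u=\psi(u)$ for $u\in U\setminus U_i$;
\item the stars are good, and the members of $S_i(\tau)$ are free and pairwise non-conflicting;
\item $S_i(\tau)\cap T(o)=\{\psi(U)\}$.
\end{itemize}
For $i<v$ put
\[
M_i(\tau)=\begin{cases}(2/N)^{|U_i|}\,w_i(S_i(\tau))&\text{if $\tau$ is viable at time $i$,}\\0&\text{otherwise,}\end{cases}
\]
and for $i\geq v$ put $M_i(\tau)=M_{v-1}(\tau)$. We make one exception: if $o$ is first hit at step $j$, then $M_i(\tau)=M_{j-1}(\tau)$ for all $i\geq j$ and all $\tau$. By (C1) and \eqref{density}, the factor $w_i(S_i(\tau))$ is $\tO(1)$ for a viable plan, both at time $0$ and after any executed step.

\medskip
\emph{The plans control $H_i(o)$.} Suppose that step $i$ is executed and $o$ is free at time $i$. Then $H_i(o)$ is the sum of $p_v(x)$ over the pairs $(v,x)$ such that $v\leq i$, $p_v(x)>0$, and $S(x,Y_v)$ contains a member of $T(o)$. Stars with two members in $T(o)$, or with a member in $E(o)$, contribute at most $6B(\Sigma_{i-1}(o,o)+\Sigma_{i-1}(E(o)))=\tO(\theta)$.

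For any other pair, the unique member of $T(o)$ in the star defines a plan $\tau$ with $\max U=v$ and $\psi(v)=x$. This plan is viable at time $v-1$. Indeed, $S(x,Y_v)$ is good and its members are free at time $v-1$, so they conflict with nothing drawn earlier. If $U=\{u,v\}$, then $S(x_u,Y_u)$ is good, its members were free at time $u-1$, and none is in $T(o)$ since $o$ is still free. Every $S_j(\tau)$ consists of substars of these stars, and the star at $x_u$ occurs only for $j<u$. Now \eqref{density} gives $p_v(x)\leq M_{v-1}(\tau)$, and hence
\begin{equation}\label{dominate}
H_i(o)\leq\sum_\tau M_i(\tau)+\tO(\theta).
\end{equation}

\medskip
\emph{Expected changes.} Call a plan \emph{active} at an executed step $j$ if $j<\max U$ and, at time $j-1$, the plan is viable and $o$ is free. Only active plans change their value. Call step $j$ \emph{special} for the plan if $j$ is an earlier neighbor of a vertex of $U$. A plan has at most $2D$ special steps. For an active plan let $\gamma$ be the conditional expectation of $M_j(\tau)/M_{j-1}(\tau)$.

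Suppose that $j$ is not special, so that $S_j(\tau)=S_{j-1}(\tau)=:S$. Put $\sigma=\sum_{f\in S}h_j(f)=\tO(\theta)$. Let $\pi_j$ be the sum of $h_j(f,f')$ over pairs of distinct members of $S$, plus $\sum_{f\in S}h_j(o,f)$. The ratio is $1$ if $o$ is hit, it is $e^\sigma$ if neither $o$ nor a member of $S$ is hit, and it is $0$ otherwise. Thus
\[
\gamma\leq h_j(o)+e^\sigma\big(1-h_j(o)-\sigma+\pi_j\big)\leq1+2\pi_j.
\]
At most $2D+2$ objects ever appear in the sets $S_j(\tau)$ of a viable plan. Lemma~\ref{jointLem}(b) applies to the pair $(o,\psi(U))$, and Lemma~\ref{jointLem}(a) to every other pair in $\pi_j$. So the sum of $\pi_j$ over the non-special steps at which $\tau$ is active is at most $6$.

Suppose that $j$ is special and $j\notin U$. Let $Z$ be the image under $\psi$ of the later neighbors of $j$ in $U$. The points of $Z$ are free, so $Z\cap Y_j=\emptyset$. We obtain $S_j(\tau)$ from $S_{j-1}(\tau)$ by adding the segments $x_jz$ with $z\in Z$. If the plan stays viable, these segments are admissible, do not conflict with each other, and are not hit by step $j$. In that case $S(x_j,Y_j\cup Z)$ is clean. No weight grows by more than a factor $e^{\tO(\theta)}$ in one step, so \eqref{ratio} gives
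\[
\gamma\leq h_j(o)+e^{\tO(\theta)}\frac{W_{j-1}(Y_j,Z)}{W_{j-1}(Y_j,\emptyset)}\leq1+\frac2D.
\]

Finally, suppose that $j\in U$. The plan stays viable only if $x_j=\psi(j)$, and then $S_j(\tau)$ is obtained from $S_{j-1}(\tau)$ by removing $S(\psi(j),Y_j)$. This removes the factor $(2/N)w_{j-1}(S(\psi(j),Y_j))$, which is at least $p_j(\psi(j))$. So again $\gamma\leq h_j(o)+e^{\tO(\theta)}\leq1+2/D$.

For a plan active at step $j$, put $\rho_j(\tau)=1+2/D$ if the step is special and $\rho_j(\tau)=1+2\pi_j$ if it is not. For other plans put $\rho_j(\tau)=1$. These numbers are determined before step $j$, and $R_i(\tau)=\prod_{j\leq i}\rho_j(\tau)$ lies between $1$ and $e^{16}$. It follows that
\[
X_i=\sum_\tau M_i(\tau)/R_i(\tau)
\]
is a supermartingale. By Lemma~\ref{sizeLem}(a) and the choice of $C$,
\begin{equation}\label{start}
X_0\leq\frac{2n\nu(o)}{N^2}+\frac{4k\nu(o)}{N^2}\leq\frac{6K}{\delta C}\,b(o)\leq\frac{b(o)}{4e^{16}}.
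\end{equation}

\medskip
\emph{Sizes of the changes.} We show that $|X_j-X_{j-1}|=\tO(\theta)$ by dividing the active plans into three groups.

The first group consists of the plans for which $j$ is special. For at most $\Delta(D+1)$ pieces $U$, the vertex $j$ is an earlier neighbor of $\max U$. By Lemma~\ref{sizeLem}, the plans on one such piece have total value $\tO((L+F)/N+\nu(o)/N^2)$, both before and after the step. The other pieces in this group are edges $\{u,v\}$ with $j<u<v$ and $j$ adjacent to $u$. There are at most $\Delta^2$ of them, each with total value $\tO(\nu(o)/N^2)$. By \eqref{small}, this group contributes $\tO(\theta)$.

The second group consists of the remaining plans whose value drops to zero. If there are any, then $o$ is not hit, so each of the at most $D+1$ objects $o'$ drawn at step $j$ is outside $T(o)$. For a plan in this group, some such $o'$ conflicts with a member of $S_{j-1}(\tau)$. If that member is $\psi(U)$, then $\psi(U)\in E(o,o')$ by Proposition~\ref{codegProp}. If not, it is the image of a piece $U'\neq U$ with $\max U'\in U_{j-1}$ and $U'\subseteq U\cup\{1,\ldots,j-1\}$. Now $M_{j-1}(\tau)$ is $\tO(1)$ times the $\PP_{j-1}^U$-probability that $\phi$ extends $\psi$. So by (C3) this group contributes at most
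\[
\tO(1)\sum_{o'}\big(\Sigma_{j-1}(E(o,o'))+\Sigma_{j-1}(o,o')\big)=\tO(\theta).
\]

The term of every other active plan is multiplied by $1+\tO(\theta)$, by \eqref{density}. These terms add up to $\tO(\Sigma_{j-1}(T(o)))=\tO(1)$, so they too contribute $\tO(\theta)$.

Next we bound $\sum_j|X_j-X_{j-1}|$. Each sequence $M_j(\tau)$ is nondecreasing until it drops to zero. This is because free objects have nondecreasing weights of at least $1$, and the factor removed at a step $j\in U$ is at most $6B/N<1$. Since $R_j(\tau)\geq1$ is also nondecreasing, the total variation of $M_j(\tau)/R_j(\tau)$ up to time $i$ is at most $3\max_{j\leq i}M_j(\tau)$. Let $i+1$ be the last executed step. Treating the times with $U_j=U$ and with $U_j\neq U$ separately, we get
\[
\sum_\tau\max_{j\leq i}M_j(\tau)=\tO\big(\Sigma_0(T(o))+\Sigma_i(T(o))\big)=\tO(1).
\]
The last increment is $\tO(\theta)$, so $\sum_j|X_j-X_{j-1}|=\tO(1)$.

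\medskip
Since $b(o)\geq\delta/L$, we can apply Lemma~\ref{concLem} with $t=b(o)/(4e^{16})$. By \eqref{start}, with probability at least $1-\exp(-N^{\eta/4})$ we have $\sum_\tau M_i(\tau)\leq e^{16}X_i\leq b(o)/2$ for all $i$. In that case \eqref{dominate} gives $H_i(o)\leq b(o)$ whenever $o$ is free after an executed step $i$. A union bound over the sites completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainThm}]
By Lemmas~\ref{I3Lem}, \ref{I2Lem} and~\ref{I1Lem}, Algorithm~\ref{alg} executes all $n$ steps with probability $1-o(1)$. Each step draws a clean star of positive weight, so its members conflict neither with each other nor with anything drawn before. The points and open segments representing $G$ are therefore pairwise disjoint, and they form a grid-drawing in $[m]^3$.
\end{proof}

\section{Graphs that need large volume}\label{lowerSec}

We show that a random graph is so unlikely to be crossing-free on a given placement of its vertices that a union bound over all placements succeeds. The geometric input is the following theorem.

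\begin{theorem}[Dujmovi\'c, Morin, and Sheffer~\cite{DMS}]\label{dmsThm}
There is $c_0>0$ such that the following holds. Place the vertices of a graph with $q\geq8N$ edges at distinct points of a three-dimensional grid of volume at most $N$, so that no edge passes through a vertex. Then at least $c_0(q^2/N)\log(q/N)$ pairs of edges cross.
\end{theorem}

The next lemma turns this into a probability bound. Its first case is the method of Kleitman and Winston~\cite{KW}.

\begin{lemma}\label{indepLem}
Let $\beta>0$, and let $t\leq R$ be a positive even integer. Let $\Gamma$ be a graph on at most $M$ vertices in which every set $X$ of at least $R$ vertices contains a vertex with at least $\beta|X|$ neighbors in $X$. Then the number of sequences of $t$ pairwise non-adjacent vertices, with repetitions allowed, is at most
\[ M^t\big(e^{-\beta t^2/50}+(8R/M)^{t/2}\big). \]
\end{lemma}

\begin{proof}
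\emph{Case (i): $\beta t\geq10$.} Given such a sequence, start with $X=V(\Gamma)$ and repeatedly examine a vertex of largest degree in $\Gamma[X]$, breaking ties by a fixed order. If it occurs in the sequence, record it and delete it and its neighbors from $X$. Otherwise delete only that vertex. Stop when $|X|<R$ or when $t/2$ vertices have been recorded. At that point $|X|\leq R':=\max\{R,e^{-\beta t/2}M\}$, and every entry of the sequence is recorded or lies in $X$.

Choose $t/2$ entries that include all recorded vertices. The procedure runs identically on this subsequence, so the subsequence leaves at most $R'+t/2\leq2R'$ possibilities for each other entry. The number of sequences is thus at most $2^tM^{t/2}(2R')^{t/2}=M^t(8R'/M)^{t/2}$. This suffices, as $8e^{-\beta t/2}\leq e^{-\beta t/4}$.

\medskip
\emph{Case (ii): $\beta t<10$.} We may assume that $\Gamma$ has a vertex. Build a random sequence by choosing entry $j+1$ uniformly from the set $X_j$ of vertices adjacent to none of the first $j$ entries. The number of sequences equals $\EE\prod_{j<t}|X_j|$, which is at most $M^{t/2}\,\EE|X_{t/2}|^{t/2}$. If $|X_j|\geq2R$, then at least half of the vertices of $X_j$ have at least $\beta|X_j|/2$ neighbors in $X_j$, since otherwise the remaining vertices would violate the hypothesis. In that event,
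\[
\EE\big[|X_{j+1}|^{t/2}\bigm|X_j\big]\leq\tfrac12(1+e^{-\beta t/4})|X_j|^{t/2}\leq e^{-\beta t/25}|X_j|^{t/2}.
\]
As the sets $X_j$ decrease, it follows that $\EE|X_{t/2}|^{t/2}\leq(2R)^{t/2}+e^{-\beta t^2/50}M^{t/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lowerThm}]
Every drawing has volume at least $n$, so by taking $c$ small we may assume that $D$, and hence $n$, is large. Put $N=\lfloor cD^2n\rfloor\leq n^{5/3}$ and $t=2\lfloor Dn/64\rfloor$; we may also assume $N\geq n$. Form a multigraph on $n$ vertices by choosing $2t$ pairs independently and uniformly. Let $A$ be its set of vertices of degree at most $D$, so that $|A|\geq n-4t/D\geq n/2$. Let $G$ be the simple graph on all $n$ vertices whose edges are the chosen pairs inside $A$.

An end of a chosen pair lies on at most $4t/n\leq D/8$ other chosen pairs in expectation. By Markov's inequality, each chosen pair is inside $A$ with probability at least $3/4$. Hence, with probability at least $1/2$, at least $t$ chosen pairs are inside $A$.

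Now fix a set $A_0$ of at least $n/2$ vertices and an injection of $A_0$ into a box of volume at most $N$. Up to translation there are at most $2^nN^{n+3}\leq n^{2n}$ choices. Let the vertices of $\Gamma$ be the pairs in $A_0$ whose open segment avoids the image of $A_0$, and join two of them if their segments meet. Put $M=\binom{|A_0|}{2}\geq n^2/9$ and $R=n^{11/6}\geq n^{1/6}N$. By Theorem~\ref{dmsThm}, the hypothesis of Lemma~\ref{indepLem} holds with $\beta=c_0\log n/(3N)$.

Condition on which of the $2t$ choices fall inside $A_0$, and suppose that at least $t$ do. The first $t$ of them are independent and uniform among $M$ pairs. So the probability that our injection is a grid-drawing of the graph induced on $A_0$ is at most
\[
e^{-\beta t^2/50}+(72n^{-1/6})^{t/2}=n^{-\Omega(n/c)}+n^{-\Omega(Dn)}\leq n^{-3n},
\]
because $c$ is small and $D$ is large. By the union bound, with probability at least $1/2-n^{-n}$ the graph $G[A]$, and therefore $G$, has no grid-drawing of volume at most $N$.
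\end{proof}

\section{Open problems}\label{openSec}

\begin{enumerate}[1.]\setlength{\itemsep}{5pt}
\item Can the bound on the maximum degree be dropped from Theorem~\ref{mainThm}? Our proof needs it to limit the effect of placing a single vertex. A positive answer would put every planar graph in a cube of side $O(n^{1/3})$; Theorem~\ref{mainThm} does so when the degrees are at most $n^{1/2-\eta}$.

\item Is the worst-case volume for $n$-vertex graphs of maximum degree $D$ of order $D^2n$ for all $D<n$? This is true for $D\leq n^\delta$ by Corollary~\ref{mainCor}, and for $D=\Omega(n)$ by~\cite{CELR}.

\item Which other boxes of volume $O(n)$ contain drawings of all cubic graphs on $n$ vertices? For example, can one side have bounded length?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AKS} M. Ajtai, J. Koml\'os, and E. Szemer\'edi, A note on Ramsey numbers, \emph{J. Combin. Theory Ser. A} 29 (1980), 354--360.

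\bibitem{BW} J. Balogh and E. P. White, Grid-drawings of graphs in three-dimensions, arXiv:2404.02369 (2024).

\bibitem{BCMW} P. Bose, J. Czyzowicz, P. Morin, and D. R. Wood, The maximum number of edges in a three-dimensional grid-drawing, \emph{J. Graph Algorithms Appl.} 8 (2004), 21--26.

\bibitem{CELR} R. F. Cohen, P. Eades, T. Lin, and F. Ruskey, Three-dimensional graph drawing, \emph{Algorithmica} 17 (1997), 199--208.

\bibitem{DJMMUW} V. Dujmovi\'c, G. Joret, P. Micek, P. Morin, T. Ueckerdt, and D. R. Wood, Planar graphs have bounded queue-number, \emph{J. ACM} 67 (2020), Article 22.

\bibitem{DMS} V. Dujmovi\'c, P. Morin, and A. Sheffer, Crossings in grid drawings, \emph{Electron. J. Combin.} 21 (2014); arXiv:1301.0303.

\bibitem{DMW} V. Dujmovi\'c, P. Morin, and D. R. Wood, Layout of graphs with bounded tree-width, \emph{SIAM J. Comput.} 34 (2005), 553--579.

\bibitem{DW04} V. Dujmovi\'c and D. R. Wood, Three-dimensional grid drawings with sub-quadratic volume, in \emph{Towards a Theory of Geometric Graphs}, Contemp. Math. 342, Amer. Math. Soc., 2004, 55--66.

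\bibitem{DW06} V. Dujmovi\'c and D. R. Wood, Upward three-dimensional grid drawings of graphs, \emph{Order} 23 (2006), 1--20.

\bibitem{Fr} D. A. Freedman, On tail probabilities for martingales, \emph{Ann. Probab.} 3 (1975), 100--118.

\bibitem{JR} S. Janson and A. Ruci\'nski, The infamous upper tail, \emph{Random Structures Algorithms} 20 (2002), 317--342.

\bibitem{J} A. Johansson, Asymptotic choice number for triangle free graphs, DIMACS technical report, 1996.

\bibitem{KW} D. J. Kleitman and K. J. Winston, On the number of graphs without 4-cycles, \emph{Discrete Math.} 41 (1982), 167--172.

\bibitem{M} A. Martinsson, Triangle-free $d$-degenerate graphs have small fractional chromatic number, arXiv:2501.18238 (2025).

\bibitem{PTT} J. Pach, T. Thiele, and G. T\'oth, Three-dimensional grid drawings of graphs, in \emph{Graph Drawing (GD '97)}, Lecture Notes in Comput. Sci. 1353, Springer, 1997, 47--51.

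\end{thebibliography}

\end{document}
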